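\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AAA}{\mathbb{A}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Short proofs of Cohen's theorems on aperiodic subshifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen proved that a group with more than one end has no strongly aperiodic subshift of finite type (SFT). For finitely presented groups, he showed that the existence of such an SFT and the decidability of the domino problem are quasi isometry invariants, and that the absence of a weakly aperiodic SFT forces quasi isometric rigidity. We give short proofs of all four theorems, with no hypothesis on torsion. The first follows from one nesting lemma and the pigeonhole principle. For the others, we replace the quasi isometry by an action of one group on the other in which the identity is allowed to act as a retraction. Two local rules suffice for the invariance theorems, and a third gives rigidity.
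\end{abstract}

\section{Introduction}

Let $G$ be a finitely generated group and $A$ a finite set. Recall that $G$ acts on the space $A^G$ of colorings of $G$ by
$$(\sigma\cdot g)(x)=\sigma(gx),$$
and that the closed invariant subsets of $A^G$ are called subshifts. An element $g$ with $\sigma\cdot g=\sigma$ is a period of $\sigma$.

\paragraph{Subshifts of finite type.} We are concerned with subshifts cut out by local rules.

\begin{definition}
A pattern is a finite list of pairs $(w,a)$, where $w$ is a word in the generators of $G$ and $a\in A$. It occurs in $\sigma$ at $g$ if $\sigma(gw)=a$ for every pair in the list. The colorings in which none of a given finite set of forbidden patterns occurs form a subshift of finite type, or SFT.
\end{definition}

Equivalently, an SFT is defined by requiring, for all $g$, that the restriction of $\sigma\cdot g$ to a fixed ball lie in a fixed set. A pattern may contradict itself, in which case it never occurs.

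\subsection{Periods and emptiness.}

\begin{definition}
A nonempty SFT is strongly aperiodic if each of its points has trivial stabilizer, and weakly aperiodic if each has a stabilizer of infinite index. The domino problem for $G$ is to decide, from an alphabet and a finite set of forbidden patterns, whether the resulting SFT is empty.
\end{definition}

None of this depends on the generating set. The group $\ZZ$ has decidable domino problem and no aperiodic SFT of either kind. By contrast, Berger \cite{berger} proved that $\ZZ^2$ has a strongly aperiodic SFT and undecidable domino problem.

\subsection{Known results}

We mention only a few landmarks. A fuller account of aperiodicity is in \cite{bitar}.

\paragraph{When is the domino problem decidable?} It is decidable for virtually free groups, and the conjecture of Ballier and Stein \cite{bs} is that there are no other examples.

\paragraph{When is there a strongly aperiodic SFT?} There is none on a free group of positive rank \cite{piantadosi}, and none on a finitely presented group with undecidable word problem \cite{jeandel1}. Every one ended hyperbolic group has one \cite{cgr}.

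\paragraph{When is there a weakly aperiodic SFT?} Carroll and Penland \cite{cp} conjectured that there is one unless the group is virtually cyclic. There is one whenever the group is nonamenable or fails to be residually finite (see \cite{jeandel2}).

\subsection{Ends and quasi isometries}

Cohen \cite{cohen} related these three questions to the geometry of the Cayley graph. A group has at least two ends if deleting some ball from its Cayley graph leaves at least two infinite components.

\begin{theorem}\label{thm:ends}
A finitely generated group with at least two ends has no strongly aperiodic SFT.
\end{theorem}

\paragraph{Quasi isometry invariance.} A map $F:G\to H$ is a quasi isometry if, for some $n\geq1$, every point of $H$ is within $n$ of $F(G)$ and
$$d(x,y)/n-n\leq d(F(x),F(y))\leq n\,d(x,y)+n\qquad(x,y\in G).$$
The existence of such a map is an equivalence relation on finitely generated groups. Two groups are commensurable if they have isomorphic subgroups of finite index.

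\begin{theorem}\label{thm:domino}
If two finitely presented groups are quasi isometric and one has decidable domino problem, then so does the other.
\end{theorem}

\begin{theorem}\label{thm:strong}
If two finitely presented groups are quasi isometric and one has a strongly aperiodic SFT, then so does the other.
\end{theorem}

\begin{theorem}\label{thm:weak}
Let $G$ be a finitely presented group without a weakly aperiodic SFT. Then every finitely generated group quasi isometric to $G$ is commensurable with $G$.
\end{theorem}

\paragraph{Remark.} The preprint version of \cite{cohen} assumes torsion freeness in Theorem \ref{thm:strong}, and obtains Theorem \ref{thm:weak} up to a finite kernel. The sharper statements are not new. For the first, see \cite[Theorem 5.9]{bb}, or \cite{bitar}, where it is credited to the published version of \cite{cohen}. The second follows from Cohen's statement and the residual finiteness result above. Our contribution is the proofs.

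\paragraph{Earlier proofs of Theorem \ref{thm:ends}.} Cohen constructs an ``axial'' element, sorts the components of the complement of a chain of balls to obtain a fundamental domain, and repeats a coloring of that domain. We keep his idea of repeating what lies between two identically colored cuts. However, we apply the pigeonhole principle before choosing any group element. It then supplies the period and the matching colors together, and the fundamental domain is a difference of two nested sets.

This also avoids a faulty step in the preprint, where inversion is assumed to preserve separation by a ball. (Consider $a^Nc^N$ and $b^Nc^N$ in a free group.) As we recall, that step was repaired by Salo and Genevois.

\paragraph{Earlier proofs of the other theorems.} Cohen records the derivative of a quasi isometry together with local data for a quasi inverse, and assembles the quasi inverse by a covering space argument. The later treatments of Barbieri and Carrasco-Vargas \cite[\S4.4]{bc} and of Barbieri and Bitar \cite{bb} are the closest to ours. They place a copy of $H$ inside $G\times\{1,\dots,N\}$, leave the remaining sites blank, and record how the generators of $H$ move the occupied sites. With such a coding, one needs rules making the occupied set invariant, coarsely dense and connected, as well as rules for the relators.

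Our simplification is to let $H$ act on \emph{every} site, but only as a semigroup, so that $1_H$ may move points. There are then no blanks and no rules for invariance or density. What remains is associativity and one rule comparing adjacent sites. We never reconstruct a quasi isometry from a configuration, and the word problem plays no role. For Theorems \ref{thm:domino} and \ref{thm:strong}, we do not even need the action to be free.

\subsection{Organization.}

Theorem \ref{thm:ends} is proved in Section \ref{sec:ends}. Section \ref{sec:actions} constructs the subshift of actions and deduces Theorem \ref{thm:weak} as Corollary \ref{cor:weak}. Section \ref{sec:pullbacks}, which does not use Subsection \ref{sec:weak}, proves Theorems \ref{thm:domino} and \ref{thm:strong} as Corollaries \ref{cor:domino} and \ref{cor:strong}.

We quote one outside fact: a finitely generated group quasi isometric to a finitely presented group is finitely presented \cite[Proposition I.8.24]{bh}. It is needed only because Theorem \ref{thm:weak} does not assume that both groups are finitely presented.

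\subsection{Notation.}

Generating sets are finite, symmetric, and contain $1$. If $S$ generates $G$, then $x$ is adjacent to $xs$ for $s\in S$, the ball of radius $n$ about $1$ is $S^n$, and the $1$-neighborhood of $E\subset G$ is $ES$. A nearest neighbor SFT is a set of the form
$$\{\sigma\in A^G:(\sigma(g),\sigma(gs))\in P_s\text{ for all }g\in G,\ s\in S\},\qquad P_s\subset A\times A.$$
The following standard recoding (see \cite{abj}) lets us restrict attention to these.

\begin{lemma}\label{lem:nn}
From forbidden patterns for an SFT $X$ one can compute a nearest neighbor SFT $X'$ which is in equivariant bijection with $X$.
\end{lemma}

\begin{proof}
Let $r$ bound the lengths of the words in the patterns, and let $W$ be the set of words over $S$ of length at most $r$. The letters of $X'$ are the maps $\alpha:W\to A$ which match no forbidden pattern. Put $(\alpha,\beta)\in P_s$ when $\alpha(sw)=\beta(w)$ for all $|w|<r$. Each $\sigma\in X$ gives a point $\sigma'\in X'$ by $\sigma'(g)(w)=\sigma(gw)$. Conversely, given $\sigma'\in X'$, let $\sigma(g)$ be the value of $\sigma'(g)$ on the empty word. Induction on $|w|$ gives $\sigma'(g)(w)=\sigma(gw)$, so $\sigma\in X$.
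\end{proof}

\paragraph{Credits.} Several ingredients are borrowed. Lemma \ref{lem:nest} is a classical observation from the theory of ends (see \cite{sw}). Lemma \ref{lem:extend} is the familiar presentation of a group by the multiplication table of a large ball. Coding an action by bounded displacements, and reading colors along its orbits, is Jeandel's method for translation-like actions \cite{jeandel2}. Surjective quasi isometries are also used in \cite[\S3.4]{bb2}. The integration step in Lemma \ref{lem:free}, and the idea of extracting a homomorphism from a periodic point, come from \cite{cohen}.

\section{More than one end forces a period.}\label{sec:ends}

Theorem \ref{thm:ends} is contained in the following statement.

\begin{theorem}\label{thm:period}
If $G$ has at least two ends, then every nonempty SFT $X\subset A^G$ has a point with a period of infinite order.
\end{theorem}

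\paragraph{An example: $G=\ZZ$.} Let $\sigma_0$ be a point of a nearest neighbor SFT. Among the nested rays $[n,\infty)$, there are two whose boundary edges are colored alike by $\sigma_0$. Repeating the block which lies in one ray but not the other gives a periodic point.

\paragraph{The general case.} We need a substitute for rays. For $E\subset G$, write $E^c=G\setminus E$, and let $\partial E=\partial E^c$ be the set of endpoints of edges joining $E$ to $E^c$. A connected set which misses $\partial E$ lies in $E$ or in $E^c$.

\begin{definition}
A half space is a set $E\subset G$ such that $E$ and $E^c$ are infinite and $\partial E$ is finite.
\end{definition}

Complements and left translates of half spaces are half spaces. If deleting a ball leaves at least two infinite components, then each of these is a half space.

\begin{lemma}\label{lem:nest}
For every half space $E$, there is a left translate $E'$ of $E$ or of $E^c$ such that $E'S\subset E$.
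\end{lemma}

\begin{proof}
Let $B$ be a ball about $1$ containing $\partial E$. As $E$ is infinite, we can choose $g\in E$ with $gB\cap B=\emptyset$. The connected set $gB$ contains $g$ and misses $\partial E$, so $gB\subset E$. The connected set $B$ misses $\partial(gE)\subset gB$, so it is disjoint from one of $gE$ and $gE^c$. Call that one $E'$.

The set $E'\setminus E$ misses both $B\supset\partial E$ and $gB\supset\partial E'$, so no edge leaves it. It is not all of $G$, so it is empty. Therefore $E'S\subset E'\cup\partial E'\subset E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:period}]
By Lemma \ref{lem:nn}, we may assume that $X$ is nearest neighbor. Fix $\sigma_0\in X$ and a half space $E$. Repeated use of Lemma \ref{lem:nest} gives sets $E_0,E_1,\dots$ with $E_{n+1}S\subset E_n$, where each $E_n$ has the form $g_nE$ or $g_nE^c$. Since $\partial E$ is finite, there are $i<j$ such that $E_i$ and $E_j$ have the same one of these two forms, and $\sigma_0\cdot g_i$ agrees with $\sigma_0\cdot g_j$ on $\partial E$. Put $D=E_i$ and $g=g_jg_i^{-1}$. Then $gD=E_j$, and
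\begin{equation}\label{eq:match}
gDS\subset D,\qquad \sigma_0(gz)=\sigma_0(z)\quad\text{for }z\in\partial D.
\end{equation}

The sets $g^nD$ decrease with $n$. Define the height of $x\in G$ by
$$\phi(x)=\sup\{n\in\ZZ:x\in g^nD\}\in\ZZ\cup\{\pm\infty\},$$
so that $\phi(x)\geq0$ exactly on $D$. Since $g^{n+1}DS\subset g^nD$, we have $\phi(y)\geq\phi(x)-1$ whenever $x$ and $y$ are adjacent. Thus if $\phi$ took an infinite value it would be constant, whereas $D$ is neither empty nor all of $G$. So $\phi$ is finite. Also $\phi(gx)=\phi(x)+1$, whence $g$ has infinite order and is a period of
$$\sigma(x)=\sigma_0\bigl(g^{-\phi(x)}x\bigr).$$

It remains to check the rule of $X$ for $\sigma$ on each pair $(x,xs)$. After translating by a power of $g$, we may assume that the larger of the two heights is $0$. Let $z\in\{x,xs\}$. If $\phi(z)=0$, then $\sigma(z)=\sigma_0(z)$. Otherwise $\phi(z)=-1$, so $z$ lies outside $D$ and is adjacent to a point of $D$. Then $\sigma(z)=\sigma_0(gz)=\sigma_0(z)$ by \eqref{eq:match}. Hence $\sigma$ agrees with $\sigma_0$ on the pair, and $\sigma\in X$.
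\end{proof}

\section{Action subshifts.}\label{sec:actions}

From now on $G$ and $H$ are quasi isometric finitely presented groups. In this section we build an SFT on $G$ whose points are actions of $H$ on the set $G$. By symmetry, the remaining theorems amount to three implications.
\begin{itemize}
\item If $G$ has decidable domino problem, then so does $H$.
\item If $H$ has a strongly aperiodic SFT, then so does $G$.
\item If $G$ has no weakly aperiodic SFT, then $G$ and $H$ are commensurable.
\end{itemize}

\paragraph{Making the quasi isometry surjective.} Let $F_0:G\to H$ be a quasi isometry, and choose elements $b_i\in H$, indexed by some $\ZZ/m\ZZ$, with $H=\bigcup_iF_0(G)b_i$. Then $(g,i)\mapsto F_0(g)b_i$ is a surjective quasi isometry from the finitely presented group $G'=G\times\ZZ/m\ZZ$ to $H$.

A coloring of $G'$ by $A$ is the same thing as a coloring of $G$ by $A^{\ZZ/m\ZZ}$. An SFT on $G'$ thereby becomes an SFT on $G$, and its forbidden patterns are computed by rewriting the $m$ translates under $\ZZ/m\ZZ$ of each original pattern. Stabilizers are intersected with the finite index subgroup $G$. So both kinds of aperiodic SFT pass from $G'$ to $G$, and decidability of the domino problem passes from $G$ to $G'$. Each of the three implications for $G'$ therefore gives the same one for $G$. Replacing $G$ by $G'$, \emph{we fix a surjective quasi isometry $F:G\to H$.}

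\begin{definition}
A semigroup action of $H$ on a set $U$ is a map $*:U\times H\to U$ such that $(u*h)*h'=u*(hh')$ for all $u,h,h'$. We do not require $u*1=u$.
\end{definition}

\paragraph{The model action.} Choose $f:H\to G$ with $F\circ f=\mathrm{id}_H$, and put
$$g*_0h=f(F(g)h).$$
Then
\begin{equation}\label{eq:model}
F(g*_0h)=F(g)h,
\end{equation}
from which it follows that $*_0$ is a semigroup action of $H$ on $G$. For instance, if $G=H=\ZZ$, $F(n)=\lfloor n/2\rfloor$ and $f(h)=2h$, then $h$ acts by rounding down to an even number and adding $2h$.

Finite presentation enters only through the next lemma.

\begin{lemma}\label{lem:extend}
In a finitely presented group $H$, every sufficiently large ball $T$ about $1$ has the following property. Any map $*:U\times T\to U$ satisfying
\begin{equation}\label{eq:assoc}
(u*t)*t'=u*(tt')\qquad\text{whenever }u\in U\text{ and }t,t',tt'\in T
\end{equation}
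extends uniquely to a semigroup action of $H$ on $U$.
\end{lemma}

\begin{proof}
Take a finite presentation on a generating set $T_0$, and let $T=T_0^r$, where $r\geq1$ bounds the lengths of the relators. Let $\Sigma$ be the semigroup with generators $[t]$ for $t\in T$, and relations $[t][t']=[tt']$ for $t,t',tt'\in T$. A map satisfying \eqref{eq:assoc} is the same as a semigroup action of $\Sigma$, so it suffices to show that $[t]\mapsto t$ is an isomorphism $\Sigma\to H$.

The element $[1]$ is an identity and $[t^{-1}]$ inverts $[t]$, so $\Sigma$ is a group. For $a_1,\dots,a_j\in T_0$ with $j\leq r$, we have $[a_1]\cdots[a_j]=[a_1\cdots a_j]$, because every prefix lies in $T$. Hence the $[a]$ with $a\in T_0$ generate $\Sigma$ and satisfy the relators of $H$. The resulting homomorphism $H\to\Sigma$ is inverse to $[t]\mapsto t$.
\end{proof}

\paragraph{Notation.} We make three choices, in order.
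\begin{itemize}
\item Let $S\subset G$ be a generating ball with the property of Lemma \ref{lem:extend}.
\item Let $T\subset H$ be a generating ball with that property which contains $F(g)^{-1}F(gs)$ for all $g\in G$ and $s\in S$. These elements have bounded length because $F$ is a quasi isometry.
\item Let $k\geq2$ be such that $g*_0t\in gS^k$ for all $g\in G$ and $t\in T$. This is possible because \eqref{eq:model} bounds the distance from $F(g)$ to $F(g*_0t)$, and hence the distance from $g$ to $g*_0t$.
\end{itemize}
Let $\AAA$ be the finite set of maps $T\to S^k$. A coloring $\omega\in\AAA^G$ specifies a map $*:G\times T\to G$ by
$$g*t=g\,\omega(g)(t).$$
We identify $\omega$ with $*$. In particular, $*_0$ gives such a coloring.

\begin{definition}
Let $\Omega\subset\AAA^G$ consist of the colorings which obey two rules at every $g\in G$.
\begin{itemize}
\item[(R1)] $(g*t)*t'=g*(tt')$ whenever $t,t',tt'\in T$.
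\item[(R2)] For each $s\in S$ there is $t\in T$ with $(gs)*1=g*t$.
\end{itemize}
\end{definition}

By Lemma \ref{lem:extend}, each point of $\Omega$ extends to a semigroup action of $H$ on $G$, which we also denote by $*$.

\begin{lemma}\label{lem:omega}
The set $\Omega$ is an SFT containing $*_0$. Each $*\in\Omega$ has the following properties.
\begin{itemize}
\item[(a)] The set $V=g*H$ does not depend on $g\in G$, and $v*1=v$ for all $v\in V$.
\item[(b)] If $\pi$ is a period of $*$, then $(\pi g)*h=\pi(g*h)$ for all $g\in G$ and $h\in H$. Moreover, for each $v\in V$ there is $h_\pi\in H$ with $\pi v=v*h_\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
Both rules at $g$ are conditions on the restriction of $\omega\cdot g$ to $S^k$, so $\Omega$ is an SFT. The semigroup action $*_0$ obeys (R1), and it obeys (R2) with $t=F(g)^{-1}F(gs)$.

With $t$ as in (R2), we have $(gs)*H=((gs)*1)*H=(g*t)*H=g*H$. Since $S$ generates $G$, and $(g*h)*1=g*h$, this proves (a).

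The equation $\omega(\pi g)=\omega(g)$ says that $(\pi g)*t=\pi(g*t)$ for all $t\in T$. The same identity follows for every $h\in H$, since $h$ is a product of elements of $T$. Finally, $\pi v=\pi(v*1)=(\pi v)*1\in V=v*H$.
\end{proof}

\subsection{Freeness and rigidity.}\label{sec:weak}

To obtain a homomorphism from $\pi\mapsto h_\pi$, we need $h_\pi$ to be unique. Let $\Omega'$ consist of the points of $\Omega$ which obey one more rule at every $g\in G$.
\begin{itemize}
\item[(R3)] The map $h\mapsto g*h$ is injective on $T^k$.
\end{itemize}
This is a condition on the restriction of $\omega\cdot g$ to $S^{k^2}$, and $*_0$ satisfies it by \eqref{eq:model}. So $\Omega'$ is a nonempty SFT.

\begin{lemma}\label{lem:free}
If $*\in\Omega'$ and $g\in G$, then $h\mapsto g*h$ is injective on all of $H$.
\end{lemma}

\begin{proof}
For $g\in G$ and $s\in S$, let $c(g,s)$ be the element $t$ given by (R2), which is unique by (R3). Then
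\begin{equation}\label{eq:step}
(gs)*h=g*(c(g,s)h)\qquad(h\in H).
\end{equation}
If $s,s',ss'\in S$, then \eqref{eq:step} shows that $(gss')*1$ equals both $g*c(g,ss')$ and $g*(c(g,s)c(gs,s'))$. By (R3), we get $c(g,ss')=c(g,s)c(gs,s')$. We may therefore apply Lemma \ref{lem:extend} to the group $G$ and the maps
$$(g,h)\bullet s=(gs,\,h\,c(g,s))$$
on $G\times H$. Using the resulting action, define $\Phi:G\to H$ by $(1,1)\bullet g=(g,\Phi(g))$. Then $\Phi(gs)=\Phi(g)c(g,s)$ for all $g$ and $s$.

Given $t\in T$, write $g*t=gs_1\cdots s_k$ with $s_i\in S$, and put
$$\delta=c(g,s_1)\,c(gs_1,s_2)\cdots c(gs_1\cdots s_{k-1},s_k)=\Phi(g)^{-1}\Phi(g*t).$$
Applying \eqref{eq:step} $k$ times gives $g*t=(g*t)*1=g*\delta$. As $t,\delta\in T^k$, rule (R3) forces $\delta=t$. Thus $\Phi(g*t)=\Phi(g)t$ for all $g\in G$ and $t\in T$. It follows that $\Phi(g*h)=\Phi(g)h$ for all $h\in H$, so $g*h$ determines $h$.
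\end{proof}

\begin{corollary}\label{cor:weak}
If $G$ has no weakly aperiodic SFT, then $G$ and $H$ are commensurable.
\end{corollary}

\begin{proof}
Some $*\in\Omega'$ has a stabilizer $G_0$ of finite index. Fix $v\in V$. By Lemmas \ref{lem:omega} and \ref{lem:free}, each $\pi\in G_0$ determines a unique $h_\pi\in H$ with $\pi v=v*h_\pi$, and
\begin{equation}\label{eq:equiv}
\pi(v*h)=v*(h_\pi h)\qquad(h\in H).
\end{equation}
Taking $h=h_{\pi'}$ shows that $\pi\mapsto h_\pi$ is a homomorphism. It is injective, since $h_\pi=1$ gives $\pi v=v$. Let $H_0$ be its image. If $v*h$ and $v*h'$ lie in the same right coset of $G_0$, then \eqref{eq:equiv} and Lemma \ref{lem:free} give $h'\in H_0h$. Hence $[H:H_0]\leq[G:G_0]<\infty$.
\end{proof}

\section{Coloring the orbit.}\label{sec:pullbacks}

We now use $\Omega$ to carry an SFT from $H$ to $G$. Let $X\subset A^H$ be an SFT. By Lemma \ref{lem:nn}, we may take it to be nearest neighbor, with rules $P_t$ for $t\in T$.

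\begin{definition}
Let $Y\subset(\AAA\times A)^G$ consist of the pairs $(*,\tau)\in\Omega\times A^G$ such that
$$(\tau(g),\tau(g*t))\in P_t\qquad\text{for all }g\in G,\ t\in T.$$
\end{definition}

\begin{lemma}\label{lem:transfer}
The set $Y$ is an SFT whose forbidden patterns can be computed from $A$ and the $P_t$. Furthermore:
\begin{itemize}
\item[(a)] If $\sigma\in X$, then $(*_0,\sigma\circ F)\in Y$.
\item[(b)] If $(*,\tau)\in Y$ and $v\in G$, then the coloring $\sigma(h)=\tau(v*h)$ belongs to $X$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix forbidden patterns for $\Omega$, and a word $w_u$ for each $u\in S^k$. These finitely many data do not depend on $X$, so they can be built into the algorithm. Forbid the patterns of $\Omega$ in the first coordinate. Also, whenever $t\in T$, $\alpha,\alpha'\in\AAA$ and $(a,a')\in(A\times A)\setminus P_t$, forbid the pattern with $(\alpha,a)$ at the empty word and $(\alpha',a')$ at $w_{\alpha(t)}$. These patterns define $Y$.

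For (a), equation \eqref{eq:model} shows that the pair to be checked is $(\sigma(F(g)),\sigma(F(g)t))$, which lies in $P_t$. For (b), put $g=v*h$. Then $(\sigma(h),\sigma(ht))=(\tau(g),\tau(g*t))\in P_t$.
\end{proof}

\begin{corollary}\label{cor:domino}
If $G$ has decidable domino problem, then so does $H$.
\end{corollary}

\begin{proof}
From $X$ we can compute $Y$, and by Lemma \ref{lem:transfer} one is empty exactly when the other is.
\end{proof}

\begin{corollary}\label{cor:strong}
If $H$ has a strongly aperiodic SFT, then so does $G$.
\end{corollary}

\begin{proof}
Let $X$ be strongly aperiodic. Then $Y$ is nonempty by Lemma \ref{lem:transfer}(a). Suppose that $\pi$ is a period of $(*,\tau)\in Y$. Choose $v\in V$ and $h_\pi$ as in Lemma \ref{lem:omega}, and let $\sigma\in X$ be given by $\sigma(h)=\tau(v*h)$. For every $h\in H$,
$$\sigma(h_\pi h)=\tau((\pi v)*h)=\tau(\pi(v*h))=\tau(v*h)=\sigma(h).$$
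Thus $h_\pi$ is a period of $\sigma$, and so $h_\pi=1$. Then $\pi v=v*1=v$, and $\pi=1$.
\end{proof}

\end{document}
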